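\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{An inductive proof of the upper bound on the number of Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linial and Luria proved that the number $STS(n)$ of Steiner triple systems on $n$ points satisfies
$$ STS(n) \leq \left( (1+o(1))\frac{n}{e^2} \right)^{\frac{n^2}{6}}. $$
We give a short proof that uses neither entropy nor probability. It is a single induction,
in which a triple that conflicts with many others is either used or discarded. The same
argument gives the analogous bound for $1$-factorizations of the complete graph.
\end{abstract}

\section{Introduction}

A family of triples from $[n]$ is a Steiner triple system if it covers every pair of points
exactly once. Such a family has $n(n-1)/6$ members, and one exists precisely when
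$n \equiv 1$ or $3 \pmod 6$. A $1$-factorization of $K_n$ splits the edge set into $n-1$
perfect matchings. Write $STS(n)$ and $F(n)$ for the numbers of these objects.

Both can be viewed as perfect matchings in hypergraphs. A \emph{linear $3$-graph} $H$ is a
family of $3$-element sets of vertices, called edges, any two of which have at most one common
vertex. A \emph{perfect matching} is a partition of the vertex set into edges, and $M(H)$
denotes the number of perfect matchings of $H$.

Wilson \cite{Wi74} determined $STS(n)$ up to a factor $e^{O(n^2)}$, and conjectured that it is
$((1+o(1))n/e^2)^{n^2/6}$. Keevash \cite{Ke18} proved the lower bound in this conjecture. The
upper bound, which is the subject of this note, is due to Linial and Luria \cite{LL13}.

\begin{theorem}\label{thm:steiner}
$$ STS(n) \leq \left( (1+o(1))\frac{n}{e^2} \right)^{\frac{n^2}{6}}. $$
\end{theorem}

Their paper also contains the following companion estimate.

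\begin{theorem}\label{thm:factor}
$$ F(n) \leq \left( (1+o(1))\frac{n}{e^2} \right)^{\frac{n^2}{2}}. $$
\end{theorem}

The argument of \cite{LL13} rests on Radhakrishnan's entropy method \cite{Ra97}. It was extended
to designs in \cite{Ke18}, and to regular hypergraphs with small codegrees by Luria \cite{Lu17}.
The simplest version known to us is the one in Samotij's survey \cite[Theorem 2.3]{Sa26}.
There a uniformly random system is exposed pair by pair, at independent random times, and its
entropy is expanded by the chain rule. For each pair one conditions on the system, on the time
of the pair, and on whether the pair comes first in its triple. One then finds the conditional
probability that a competing triple is still available, applies Jensen's inequality, and
estimates an integral.

Of these steps, only the last remains in our proof. The others are replaced by an induction that
keeps track of two integers, the number $3k$ of vertices and the number $t$ of edges of a linear
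$3$-graph. Pick an edge that meets as many edges as possible, and split the perfect matchings
according to whether they use it. The point is that the ratio $(t-k)/k^3$ drops by $1/k^3$ if
the edge is discarded, and does not grow if the edge is used and its vertices are removed. The
inductive step needs only the Cauchy--Schwarz inequality, Bernoulli's inequality and
$1+x \le e^x$. The $o(1)$ that results is $O(n^{-1/3}\log n)$, whereas the entropy method can
give $O(n^{-1/2})$.

This way of splitting is not new. It is the maximum-degree rule of Kleitman and Winston
\cite{KW82} (see \cite{Sa15}), applied to the intersection graph of the edges. The closest
precedent is Taranenko's bound on multidimensional permanents and Latin transversals
\cite{Ta15}, which Glebov and Luria \cite{GL16} later reproved more simply by entropy. As we
recall it, her argument uses a continuous form of the same recurrence and analyses the resulting
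differential inequality. The contribution of this note is the explicit bound of
Lemma~\ref{lem:main}, for which the recurrence can be checked in one line.

Section 2 contains the induction, and Section 3 deduces the two theorems from it. Logarithms
are natural.

\section{An upper bound on perfect matchings}

\begin{lemma}\label{lem:main}
Fix $c>0$ and put $w_j = cj^3$. If $H$ is a linear $3$-graph with $3k \ge 3$ vertices and $t$
edges, then
$$ M(H) \le e^{(t-k)/w_k} \prod_{j=1}^{k} (1+w_j). $$
\end{lemma}

\begin{proof}
Call the right-hand side $B$. We use induction on $t$, for all $k$ at once. If $t<k$ then
$M(H)=0$, and if $t \ge k = 1$ then $M(H) = 1 \le B$. So let $t \ge k \ge 2$.

Write $d(v)$ for the number of edges that contain $v$. By linearity, an edge $T$ meets exactly
$\sum_{v \in T} d(v) - 2$ edges, itself included. By Cauchy--Schwarz,
$$ \frac1t \sum_{T} \sum_{v \in T} d(v) = \frac1t \sum_v d(v)^2
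   \ge \frac1t \cdot \frac{(3t)^2}{3k} = \frac{3t}{k}. $$
We may therefore fix an edge $T$ that meets at least $3t/k-2$ edges.

The perfect matchings that avoid $T$ are those of a linear $3$-graph with $3k$ vertices and
$t-1$ edges. By induction there are at most $Be^{-1/w_k}$ of them.

The perfect matchings that use $T$ correspond to those of the linear $3$-graph obtained by
removing the vertices of $T$ and all the edges that meet $T$. It has $3(k-1)$ vertices and
$t'<t$ edges, where $t' \le t - 3t/k + 2$. Hence
$$ t'-(k-1) \le (t-k)\left(1-\frac3k\right) \le (t-k)\left(1-\frac1k\right)^3
   = (t-k)\,\frac{w_{k-1}}{w_k}, $$
and by induction there are at most $B/(1+w_k)$ of them.

Adding the two counts and using $e^{1/w_k} \ge 1+1/w_k$, we get
\[
M(H) \le Be^{-1/w_k} + \frac{B}{1+w_k} \le \frac{Bw_k}{1+w_k} + \frac{B}{1+w_k} = B. \qedhere
\]
\end{proof}

\section{An upper bound on the number of Steiner triple systems}

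We may assume that $STS(n)>0$, so that $m = n(n-1)/6$ is an integer. Let the vertices of $H$ be
the $3m$ pairs from $[n]$, and let each triple $xyz$ give the edge $\{xy,xz,yz\}$. Distinct
triples share at most one pair, so $H$ is linear. It has $\binom n3 \le nm$ edges, and its perfect
matchings are exactly the Steiner triple systems on $[n]$.

Apply Lemma~\ref{lem:main} with $k=m$ and $w_j = n(j/m)^3$. The exponential factor is at most
$e^m$, and $1+w_j \le n\,(n^{-1/3}+j/m)^3$. The computation now ends as in \cite{Sa26}. Put
$\varepsilon = n^{-1/3}+1/m$. Since the logarithm is increasing,
\begin{align*}
\frac{\log M(H)}{m}
 &\le 1 + \log n + \frac3m \sum_{j=1}^m \log\left(n^{-1/3}+\frac jm\right)\\
 &\le 1 + \log n + 3\int_{\varepsilon}^{1+\varepsilon} \log x \,dx
  \;=\; \log n - 2 + o(1),
\end{align*}
where we used $\varepsilon \to 0$ and $\int_0^1 \log x\,dx = -1$. The last expression is positive
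for large $n$, and $m \le n^2/6$. Therefore
$$ STS(n) \le \left( (1+o(1))\frac{n}{e^2} \right)^{\frac{n^2}{6}}, $$
which is Theorem~\ref{thm:steiner}. \qed

\medskip

For Theorem~\ref{thm:factor} only the hypergraph changes. Its vertices are the edges $xy$ of
$K_n$ and the pairs $(x,a)$ with $x \in [n]$ and $a \in [n-1]$. Its edges are the sets
$\{xy,(x,a),(y,a)\}$. Any two elements of such a set determine it, so this $3$-graph is linear.
With $m = \binom n2$, it has $3m$ vertices and at most $nm$ edges. Once the matchings of a
$1$-factorization are numbered $1,\ldots,n-1$, the sets with $xy$ in matching number $a$ form a
perfect matching, from which the $1$-factorization can be recovered. The computation above
therefore gives $F(n) \le ((1+o(1))n/e^2)^{m}$, and the theorem follows because $m \le n^2/2$.
\qed

\end{document}
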